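\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kron}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\ensuremath{\left(\begin{smallmatrix} #1 & #2\\#3 & #4\end{smallmatrix}\right)}}
\newcommand{\genmtx}{\sm{a}{b}{c}{d}}
\newcommand{\smcol}[2]{\ensuremath{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{LG}{The Bourgain--Kontorovich Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

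\title{A short proof of the classification of reciprocity obstructions for the Kronecker semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Reciprocity obstruction, Jacobi symbol, Farey graph, continued fraction, local-global conjecture}

\subjclass{Primary: 11A15, 11J70. Secondary: 11A55, 11L40.}

\begin{abstract}
Rickards and Stange determined all congruence and reciprocity obstructions in orbits of the semigroup $\Psi\subseteq\Gamma_1(4)$ of nonnegative matrices preserving the Kronecker symbol, and disproved a local-global conjecture of Bourgain and Kontorovich. We give short proofs of both results. The classification uses only quadratic reciprocity and the size of a Gauss sum, and it treats numerators and denominators together. It also lowers the point beyond which the orbit of $(x,y)$ represents every admissible non-square, from $(xy)^{3+o(1)}$ to $(xy)^{2+o(1)}$. For squares, we show that the bound $8xy$ in the original theorem is incorrect, that no constant can replace $8$, and that $(xy)^{1+o(1)}$ is valid. For the counterexample to the conjecture, we verify by hand that the alphabet $\{4,8,\ldots,128\}$ has Hausdorff dimension greater than $1/2$.
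\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a semigroup $\Gamma\subseteq\SL(2,\ZZ)$, a primitive vector $w$, and an integral linear form $\cL$. An integer is \emph{locally represented} if, for every $N\geq 1$, it is congruent modulo $N$ to an element of $\cL(\Gamma w)$. When $\Gamma$ is large, one hopes that every large locally represented integer actually lies in $\cL(\Gamma w)$.

The best known examples come from continued fractions. For an alphabet $\cA\subseteq\ZZ^+$, let $\Psi_\cA$ be the monoid generated by the matrices $C_a:=\sm{0}{1}{1}{a}$ with $a\in\cA$, and let $\Gamma_\cA:=\Psi_\cA\cap\SL(2,\ZZ)$. Denote by $\delta_\cA$ the Hausdorff dimension of $\{[0;a_1,a_2,\ldots]:a_i\in\cA\}$. Zaremba's conjecture is a representation problem for these semigroups; see \cite{BK14} for the density one theorem, and the recent preprints \cite{Shk26, Zha26} for the conjecture itself. A much broader prediction, which we take in the form recorded in \cite{RS25}, was the following.

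\begin{LG}[{\cite[Conjecture 1.11]{BK18}}]
If $\Gamma_\cA$ is Zariski dense in $\SL(2)$, $\delta_\cA>1/2$, and $\cL(\Gamma_\cA w)$ is infinite, then every locally represented $n$ has $n^{2\delta_\cA-1-o(1)}$ representations as $n\to\infty$.
\end{LG}

Haag, Kertzer, Rickards and Stange \cite{HKRS24} discovered that reciprocity laws defeat the analogous conjecture for Apollonian packings. Rickards and Stange \cite{RS25} then found the same phenomenon in $\SL(2,\ZZ)$. They introduced a semigroup $\Psi$ preserving the Kronecker symbol, showed that some of its orbits miss all squares, and proved an effective theorem listing every obstruction in every orbit. They went on to refute the conjecture above with $\cA=\{4,8,\ldots,128\}$. That the orbit of $\smcol{3}{5}$ under $\sm{1}{4}{0}{1}$ and $\sm{1}{0}{4}{1}$ misses squares is quickly seen \cite[Section 2]{RS25}, and Kontorovich and Zhang \cite[Section 6]{KZ24} give a short account of the resulting local-global failure. For the classification, and for the finite alphabet, we know of no proof besides the original one.

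The purpose of this paper is to give simpler proofs. We keep the outline of \cite{RS25}: representations of $n$ are lattice points on a segment, and membership in $\Psi$ is decided by a character along that segment. The technical steps are replaced as follows.
\begin{enumerate}
    \item \textbf{The transformation law.} The original proof rests on a formula for $\kron{ax+by}{cx+dy}$ with several $2$-adic correction terms and a coprimality hypothesis that must later be removed \cite[Section 3]{RS25}. We need no such formula. The factor by which a matrix changes the symbol is the same at Farey neighbours, so it is constant.
    \item \textbf{The segment.} One identity between Jacobi symbols (Lemma~\ref{lem:line}) replaces the four lemmas \cite[Lemmas 4.3--4.6]{RS25} and their subcases.
    \item \textbf{The character sum.} An application of Parseval's identity replaces the explicit estimates of Frolenkov--Soundararajan, Rosser--Schoenfeld and Robin used in \cite[Section 5]{RS25}, and gives a better bound.
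    \item \textbf{The finite alphabet.} A product of two unipotent matrices replaces strong approximation, and the Cauchy--Schwarz inequality replaces a computer calculation of $\delta_\cA$.
\end{enumerate}
Beyond textbook facts, the only result we quote is the Bowen--Ruelle dimension formula, and it is needed only in (4).

There is one clause of \cite[Theorem 2.6]{RS25} that we do not prove, because it is false. It asserts that admissible, unobstructed squares occur in the orbit of $\smcol{x}{y}$ from $8xy$ onward. We give counterexamples, and prove a corrected bound with the best possible exponent. All other assertions of that theorem are obtained as stated or in stronger form.

\subsection*{Sources of the methods} The relation between the Jacobi symbols of Farey neighbours is classical. Versions of it underlie Sch\"onhage's method for computing the symbol from Euclidean quotients (see \cite{Mol19}) and Girstmair's work on convergents \cite{Gir13}. Propagating a symbol through a connected graph is the strategy of \cite{HKRS24}. The sign $\kron{c}{d}$ that results is familiar as the theta multiplier on $\Gamma_1(4)$ \cite{Shi73}. Our character sum bound is a variant of the smoothed P\'olya--Vinogradov inequality \cite{LPS10}, and estimating a dimension by means of a positive test function is a standard method, for which see \cite{PV20}.

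\section{Statements of results}\label{sec:results}

Throughout, $\kron{a}{b}$ is the Jacobi symbol, with $b$ odd and positive, unless the Kronecker symbol is named. We write $\varphi$ for Euler's function and $\omega(n)$ for the number of distinct prime factors of $n$. Pairing complementary divisors shows that $2^{\omega(n)}\leq 2\sqrt{n}$. The two entries of a vector are called its \emph{numerator} and \emph{denominator}.

Let $\Gamma_1(4)^{\geq 0}$ consist of those $\genmtx\in\SL(2,\ZZ)$ with nonnegative entries, $a\equiv d\equiv 1\pmod 4$, and $4\mid c$.

\begin{definition}[\cite{RS25}]
The semigroup $\Psi$ is the set of $\genmtx\in\Gamma_1(4)^{\geq 0}$ such that $\kron{ax+by}{cx+dy}=\kron{x}{y}$ for all integers $x,y\geq 0$ with $y$ odd.
\end{definition}

A single invariant describes all the obstructed orbits.

\begin{definition}
Let $\cV$ be the set of coprime pairs $(x,y)$ of nonnegative integers with $y\not\equiv 2\pmod 4$, viewed as column vectors. Define $\kappa:\cV\to\{\pm1\}$ by
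\[
\kappa(x,y):=\kron{x}{y}\quad\text{if $y$ is odd},\qquad\qquad \kappa(x,y):=\kron{y}{x}\quad\text{if $4\mid y$}.
\]
\end{definition}

The set $\cV$ is stable under $\Gamma_1(4)^{\geq 0}$, which fixes denominators modulo $4$. Note also that
\begin{equation}\label{eqn:square}
\kappa(w)=1\quad\text{whenever an entry of $w\in\cV$ is a square.}
\end{equation}

\begin{proposition}[Proof in Section~\ref{sec:farey}]\label{prop:law}
For $\gamma=\genmtx\in\Gamma_1(4)^{\geq 0}$ and $w\in\cV$, we have
\[
\kappa(\gamma w)\kappa(w)=\kron{b}{a}=\kron{c}{d}.
\]
This sign is $1$ exactly when $\gamma\in\Psi$.
\end{proposition}

\begin{theorem}[Proof in Section~\ref{sec:proofs}]\label{thm:nosquares}
If $(x,y)\in\cV$ and $\kappa(x,y)=-1$, then no vector of $\Psi\smcol{x}{y}$ has a square entry.
\end{theorem}

This is \cite[Theorem 2.5]{RS25}. To compare the statements, suppose that $4\mid y$. By reciprocity, $\kappa(x,y)$ is given in Kronecker symbols by $\kron{x}{y}$ if $x\equiv 1\pmod 4$, and by $\kron{-1}{y}\kron{x}{y}$ if $x\equiv 3\pmod 4$. So each of the three hypotheses listed there says that $\kappa(x,y)=-1$.

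Now let $x,y\geq 0$ be any coprime integers, and let $X$ be either the set of numerators or the set of denominators of $\Psi\smcol{x}{y}$. Call an integer $n$ \emph{admissible} if
\[
n\equiv x\pmod{\gcd(y,4)}\quad\text{(for numerators)},\qquad n\equiv y\pmod 4\quad\text{(for denominators)}.
\]
Every element of $X$ is admissible, by the definition of $\Gamma_1(4)^{\geq 0}$. As in \cite{RS25}, we say that $X$ has a \emph{reciprocity obstruction} if it contains a square modulo every $N\geq 1$, but no square integer.

\begin{theorem}[Proof in Section~\ref{sec:mainproof}]\label{thm:main}
Table~\ref{table:obstructions} lists exactly the congruence and reciprocity obstructions of $\Psi\smcol{x}{y}$. Moreover, an admissible integer $n\geq 1$ lies in $X$ in each of the following cases:
\begin{enumerate}
    \item $n$ is not a square, and $\varphi(n)\geq 32xy\sqrt{n}$;
    \item $n$ is a square, the table lists no reciprocity obstruction for $X$, and $\varphi(n)\geq 4xy\cdot 2^{\omega(n)}$.
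\end{enumerate}
\end{theorem}

\begin{table}[htb]
\centering
\caption{The obstructions for $\Psi\smcol{x}{y}$, where $\kappa=\kappa(x,y)$. This is equivalent to \cite[Table 1]{RS25}.}\label{table:obstructions}
\begin{tabular}{ccccc}
\toprule
 & \multicolumn{2}{c}{Numerator} & \multicolumn{2}{c}{Denominator}\\
$(x,y)\bmod 4$ & congruence & reciprocity & congruence & reciprocity\\
\midrule
$(1,0)$    & $1\bmod 4$ & if $\kappa=-1$ & $0\bmod 4$ & if $\kappa=-1$\\
$(3,0)$    & $3\bmod 4$ & none           & $0\bmod 4$ & if $\kappa=-1$\\
$(\ast,1)$ & none       & if $\kappa=-1$ & $1\bmod 4$ & if $\kappa=-1$\\
$(\ast,2)$ & $1\bmod 2$ & none           & $2\bmod 4$ & none\\
$(\ast,3)$ & none       & if $\kappa=-1$ & $3\bmod 4$ & none\\
\bottomrule
\end{tabular}
\end{table}

Since $\varphi(n)/2^{\omega(n)}\gg_\epsilon n^{1-\epsilon}$, the two inequalities hold for $n\gg_\epsilon (xy)^{2+\epsilon}$ and $n\gg_\epsilon (xy)^{1+\epsilon}$ respectively. The first range contains the entire range for non-squares in \cite[Theorem 2.6]{RS25}.

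\begin{corollary}[Proof in Section~\ref{sec:compare}]\label{cor:RS}
Suppose $xy>0$. Define $k\in\ZZ$ by $4xy<2^k\leq 8xy$, and let $r$ be the largest solution\footnote{There is a second solution just above $e$; the proof in \cite{RS25} uses the larger one.} of $\sqrt{r}=7.542795\,xy\log r\log\log r$. Then $X$ contains every admissible non-square $n\geq(72xy)^3$, and in particular every admissible non-square $n\geq 2^k\max(r,3.41\cdot 10^6)$.
\end{corollary}

For squares, the range $n\geq 8xy$ stated in \cite{RS25} has to be narrowed.

\begin{proposition}[Proof in Section~\ref{sec:explicit}]\label{prop:missing}
The numerators of $\Psi\smcol{16}{3}$ have no congruence or reciprocity obstruction, but they omit $21^2>8\cdot 16\cdot 3$. Furthermore, for every $K\geq 1$ there are $x,y>0$ with $\kappa(x,y)=1$ and an admissible square $n\geq 4Kxy$ which is not a denominator of $\Psi\smcol{x}{y}$.
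\end{proposition}

We finish with the counterexample of \cite[Theorems 2.18 and 2.20]{RS25}.

\begin{theorem}[Proof in Section~\ref{sec:ctd}]\label{thm:alphabet}
Suppose that $\{4,8\}\subseteq\cA\subseteq4\ZZ^+$.
\begin{enumerate}
    \item If $x,y$ are odd and positive, $y\equiv 1\pmod 4$, and $\kron{x}{y}=-1$, then the denominators of $\Psi_\cA\smcol{x}{y}$, and those of $\Gamma_\cA\smcol{x}{y}$, have a reciprocity obstruction.
    \item The Bourgain--Kontorovich Conjecture fails for $\cA=\{4,8,\ldots,128\}$, $w=\smcol{0}{1}$, and $\cL(x,y)=3x+5y$.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:farey} and \ref{sec:line} establish the two identities for Jacobi symbols, and Section~\ref{sec:proofs} deduces the classification. Section~\ref{sec:explicit} constructs the missing squares. Section~\ref{sec:ctd} can be read independently of these.

\section{Behaviour of the symbol at Farey neighbours}\label{sec:farey}

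In this section we prove Proposition~\ref{prop:law}. We will use the following standard form of quadratic reciprocity: for $a\geq 0$ and odd $b,b'>0$,
\begin{equation}\label{eqn:period}
\kron{a}{b}=\kron{a}{b'}\quad\text{if } b-b'\in 4a\ZZ.
\end{equation}

\begin{lemma}\label{lem:edge}
Let $(x,y),(x',y')\in\cV$ satisfy $xy'-x'y=1$, with $y'$ odd. Then $\kappa(x,y)\kappa(x',y')$ depends only on $y$ and $y'$ modulo $4$.
\end{lemma}

\begin{proof}
Since $x'y\equiv-1\pmod{y'}$, we have $\kappa(x',y')=\kron{-1}{y'}\kron{y}{y'}$. If $y$ is odd, then likewise $\kappa(x,y)=\kron{y'}{y}$, and the claim is quadratic reciprocity. If $4\mid y$, then \eqref{eqn:period} gives
\[
\kappa(x,y)\kron{y}{y'}=\kron{y}{xy'}=\kron{y/4}{1+x'y}=1,
\]
so the product is $\kron{-1}{y'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Put $s(w):=\kappa(\gamma w)\kappa(w)$, and join two vectors of $\cV$ by an edge if they satisfy the hypotheses of Lemma~\ref{lem:edge} in some order. As $\gamma$ preserves determinants, and denominators modulo $4$, the lemma shows that $s$ agrees at the two ends of each edge.

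This graph is connected. If $4\mid y$, any solution of $xy'-x'y=1$ with $x'\geq 0$ is a neighbour of $(x,y)$ with odd denominator. If $y>1$ is odd, the two solutions $0<y'<y$ of $xy'\equiv\pm1\pmod y$ sum to $y$. One of them is therefore odd, and gives a neighbour $((xy'\mp1)/y,\,y')$ with smaller odd denominator. Finally, $(x,1)$ is joined to $(x+1,1)$.

Thus $s$ is constant, equal to both $s(1,0)=\kron{c}{a}$ and $s(0,1)=\kron{b}{d}$. These are $\kron{b}{a}$ and $\kron{c}{d}$, because $bc\equiv-1\pmod{ad}$ and $a\equiv d\equiv 1\pmod 4$. The condition defining $\Psi$ reads $0=0$ when $\gcd(x,y)>1$, and otherwise reads $s=1$.
\end{proof}

\section{Rows representing a given integer}\label{sec:line}

The entries of $\gamma\smcol{x}{y}$ each depend on one row of $\gamma$, and by Proposition~\ref{prop:law} either row decides whether $\gamma\in\Psi$. We first record which rows are available, as in \cite[Lemma 4.1]{RS25}.

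\begin{lemma}\label{lem:rows}
Every coprime nonnegative pair $(a,b)$ with $a\equiv 1\pmod 4$ is the top row of a matrix in $\Gamma_1(4)^{\geq 0}$. Every coprime nonnegative pair $(c,d)\equiv(0,1)\pmod 4$ is the bottom row of such a matrix.
\end{lemma}

\begin{proof}
Given $(a,b)$, choose a positive multiple $c$ of $4$ with $bc\equiv-1\pmod a$, and set $d=(1+bc)/a$. Given $(c,d)$, choose $b>0$ with $bc\equiv-1\pmod d$, and set $a=(1+bc)/d$.
\end{proof}

Next we evaluate the symbol of a row as it moves along the line $ux+vy=n$. The idea is that $vy\equiv n\pmod u$. When $\gcd(n,y)=1$, this gives $\kron{v}{u}=\kron{y}{u}\kron{n}{u}$, where the first factor is periodic in $u$ and the second can be inverted by reciprocity. In general we divide out $\gcd(n,y)$ first.

\begin{lemma}\label{lem:line}
Let $x,y>0$ be coprime, and let $u_0,v_0$ be integers with $u_0x+v_0y=n=2^em$, where $u_0$ and $m>0$ are odd. Take $(h,\eta)=(4,(-1)^e)$; if $y\equiv 2\pmod 4$, we also allow $(h,\eta)=(2,-1)$. Put
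\[
(u_k,v_k):=(u_0+hyk,\ v_0-hxk).
\]
Then there are a sign $\varepsilon$ and an integer $k_0$ such that, for all integers $k$ with $u_k>0$,
\[
\kron{v_k}{u_k}=\varepsilon\,\eta^k\kron{k-k_0}{m}.
\]
\end{lemma}

\begin{proof}
The equation $ux+vy=n$ has a solution with both entries divisible by $n$, and it differs from $(u_0,v_0)$ by a multiple of $(y,-x)$. As $h$ is invertible modulo $m$, we may therefore translate $k$ and assume that $m$ divides $u_0$ and $v_0$. We prove the formula with $k_0=0$. Below, $(u,v)=(u_k,v_k)$, and $\pm$ denotes signs independent of $k$.

The number $g:=\gcd(u,y)=\gcd(n,y)$ is odd and independent of $k$. Write $u=gu'$, $y=gy'$, and $m=gm'$. Then $y'$ is coprime to $u'$ and to $2^em'$, and $vy'\equiv 2^em'\pmod{u'}$. Also, $u'$ moves in steps of $hy'$, so it is fixed modulo $4$. By reciprocity,
\[
\kron{v}{u}=\kron{v}{g}\kron{y'}{u'}\kron{2^em'}{u'}=\pm\kron{2^ey'}{u'}\cdot\kron{v}{g}\kron{u'}{m'}.
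\]
We have $v\equiv-hxk\pmod g$ and $u'\equiv hy'k\pmod{m'}$, and in both congruences the coefficient of $k$ is a unit. Hence $\kron{v}{g}\kron{u'}{m'}=\pm\kron{k}{m}$.

It remains to see that $\kron{2^ey'}{u'}=\pm\eta^k$. Recall that $\kron{2}{u'}$ changes sign when $u'$ changes by $4$ modulo $8$. If $h=4$, then $\kron{y'}{u'}$ is constant by \eqref{eqn:period}; and if moreover $e>0$, then $y'$ is odd, so $\kron{2}{u'}$ alternates. If $h=2$, then $y'\equiv 2\pmod 4$ and so $e=0$. Now $\kron{y'/2}{u'}$ is constant by \eqref{eqn:period}, and $\kron{2}{u'}$ alternates.
\end{proof}

\section{Proof of Theorems \ref{thm:nosquares} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nosquares}]
By Proposition~\ref{prop:law}, $\kappa=-1$ on the whole orbit. Apply \eqref{eqn:square}.
\end{proof}

In the other direction, we need the function in Lemma~\ref{lem:line} to take both signs on short intervals.

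\subsection{A character sum}

\begin{lemma}\label{lem:signs}
Let $m\geq 1$ be odd, let $\theta=\varphi(m)/m$, and let $I$ be a closed real interval of length $\ell$.
\begin{enumerate}
    \item More than $\theta\ell-2^{\omega(m)}$ integers in $I$ are coprime to $m$.
    \item Let $F(k)=\eta^k\kron{k}{m}$ with $\eta=\pm1$, and assume that $\eta=-1$ or $m$ is not a square. If $\theta\ell\geq 8\sqrt{m}$, then $F$ takes both values $1$ and $-1$ on $I\cap\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of multiples of $d$ in $I$ is greater than $\ell/d-1$ and at most $\ell/d+1$. Inclusion-exclusion over the squarefree divisors $d$ of $m$ gives (1).

For (2), put $H=\lfloor\ell/2\rfloor$. Then $I$ contains integers $M+1,\ldots,M+2H$, and $\theta H\geq 4\sqrt{m}-1\geq 3\sqrt{m}$. Let $\rho$ be the product of the primes dividing $m$, which is an odd period of $\kron{\cdot}{m}$. By the assumption on $\eta$ and $m$, the function $F$ takes both signs on $\ZZ$. It has period $2\rho$, so we may assume that $H<\rho$.

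Let $\zeta=\exp(2\pi i/\rho)$, and set
\[
G(r)=\sum_{t\bmod\rho}\kron{t}{m}\zeta^{-rt},\qquad T(r)=\sum_{t=1}^{H}\eta^t\zeta^{rt}.
\]
By the Chinese remainder theorem, $G(r)$ is a product of sums $\sum_{t\bmod p}\kron{t}{p}^j\exp(2\pi i r_pt/p)$, one for each $p^j\,\|\,m$. Such a sum has absolute value at most $p^{j/2}$: for $j=1$ it is a quadratic Gauss sum or zero, and for $j\geq 2$ the bound is trivial. Thus $|G(r)|\leq\sqrt{m}$. Fourier inversion and Parseval's identity now give
\[
\left|\sum_{s,t=1}^{H}F(M+s+t)\right|=\frac{1}{\rho}\left|\sum_{r\bmod\rho}G(r)\zeta^{rM}T(r)^2\right|\leq\frac{\sqrt{m}}{\rho}\sum_{r\bmod\rho}|T(r)|^2=H\sqrt{m}.
\]
For each $s$, part (1) applied to $[M+s+\frac12,M+s+H+\frac12]$ shows that more than $\theta H-2^{\omega(m)}\geq\sqrt{m}$ values of $t$ give a nonzero term on the left. So there are more than $H\sqrt{m}$ terms equal to $\pm1$, and they cannot all have the same sign.
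\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=2^em$ be admissible, with $m\geq 1$ odd. If $(x,y)=(0,1)$, use the top row $(1,n)$ or the bottom row $(4,n)$; if $(x,y)=(1,0)$, use the row $(n,1)$. In each case Lemma~\ref{lem:rows} and Proposition~\ref{prop:law} give $n\in X$. So in proving (1) and (2) we may assume that $x,y>0$.

\textbf{The segment.} For numerators, admissibility lets us write $n=x+by+4(\alpha x+\beta y)$ with integers $b,\alpha,\beta$. Apply Lemma~\ref{lem:line} to $(u_0,v_0)=(1+4\alpha,b+4\beta)$, taking $h=2$ if $y\equiv 2\pmod 4$ and $h=4$ otherwise. Our candidate top rows are the pairs $(u_k,v_k)$.

For denominators, write $n=y+4(\alpha x+\beta y)$. Apply Lemma~\ref{lem:line} with $x$ and $y$ interchanged, $(u_0,v_0)=(1+4\beta,4\alpha)$, and $h=4$. Our candidate bottom rows are the pairs $(v_k,u_k)$.

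In both cases, the candidates send $\smcol{x}{y}$ to $n$ and satisfy the congruences of Lemma~\ref{lem:rows}. They are nonnegative for $k$ in a closed interval $I$ of length $\ell=n/(hxy)$. By Lemma~\ref{lem:rows} and Proposition~\ref{prop:law}, we have $n\in X$ as soon as $\kron{v_k}{u_k}=1$ for some $k\in I$. With $\theta=\varphi(m)/m\geq\varphi(n)/n$, we have
\begin{equation}\label{eqn:length}
\theta\ell\geq\frac{\varphi(n)}{hxy}.
\end{equation}

\textbf{Non-squares.} In case (1), either $m$ is not a square, or $e$ is odd and so $\eta=-1$. Also $\theta\ell\geq 8\sqrt{m}$ by \eqref{eqn:length}. By Lemma~\ref{lem:line} and Lemma~\ref{lem:signs}(2), applied to $I-k_0$, the symbol $\kron{v_k}{u_k}$ takes both signs on $I$.

\textbf{Squares.} In case (2), suppose first that $h=4$. Then $y\not\equiv 2\pmod 4$: for numerators this is the choice of $h$, and for denominators it holds because $y\equiv n\pmod 4$. Since a square is admissible and no obstruction is listed, $\kappa(x,y)=1$. By \eqref{eqn:length} and Lemma~\ref{lem:signs}(1), some $k\in I$ has $k-k_0$ coprime to $m$. Then $\kron{v_k}{u_k}\neq 0$, so this candidate is coprime, and is a row of some $\gamma\in\Gamma_1(4)^{\geq 0}$. The vector $\gamma\smcol{x}{y}$ has the square entry $n$, so it too has $\kappa=1$. Hence $\gamma\in\Psi$ by Proposition~\ref{prop:law}.

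If instead $h=2$, then $\eta=-1$. Consider separately $k=k_0+2j$ and $k=k_0+m+2j$. In each family, the condition $k\in I$ confines $j$ to a closed interval of length $\ell/2$, which contains an integer coprime to $m$ by \eqref{eqn:length} and Lemma~\ref{lem:signs}(1). As $m$ is a square, we obtain two values of $k\in I$, of opposite parity, with $\kron{k-k_0}{m}=1$. One of them has $\kron{v_k}{u_k}=1$.

\textbf{The table.} The inequalities in (1) and (2) hold for all large $n$. Every arithmetic progression contains arbitrarily large non-squares, so by (1) the locally represented integers are exactly the admissible ones. This gives the congruence columns. When the admissible class is $2$ or $3$ modulo $4$, squares are excluded by congruence, and there is no reciprocity obstruction. In every other case there are infinitely many admissible squares. Where the table lists an obstruction, Theorem~\ref{thm:nosquares} excludes them all; elsewhere the large ones lie in $X$ by (2).
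\end{proof}

\subsection{Comparison with the original bound}\label{sec:compare}

\begin{proof}[Proof of Corollary~\ref{cor:RS}]
The quantity $p^{1/6}(1-1/p)$ is less than $1$ only for the primes $2$ and $3$, so
\[
\frac{\varphi(n)}{n^{5/6}}\geq\prod_{p\mid n}p^{1/6}\left(1-\frac1p\right)\geq\frac{6^{1/6}}{3}>\frac49.
\]
Thus $n\geq(72xy)^3$ implies $\varphi(n)\geq 32xy\sqrt{n}$, and Theorem~\ref{thm:main} applies. Next, let $t=\max(r,3.41\cdot10^6)$. Then $\log t\log\log t>15\log 15>40.6$. As $t\geq r$, it follows that $\sqrt{t}>7.54\cdot 40.6\,xy>306xy$. Therefore $2^kt>4\cdot306^2(xy)^3>(72xy)^3$.
\end{proof}

\section{Explicit missing squares}\label{sec:explicit}

The proofs of \cite[Lemmas 4.4 and 4.6]{RS25} take a symbol with square denominator $n$ to be $1$. It can also be $0$, which happens when the candidate row is not coprime. This may occur at every point of a short segment, and it is the reason for the factor $2^{\omega(n)}$ in Theorem~\ref{thm:main}.

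\begin{proof}[Proof of Proposition~\ref{prop:missing}]
As $\kron{16}{3}=1$, Table~\ref{table:obstructions} lists no obstruction for the numerators of $\Psi\smcol{16}{3}$. The nonnegative solutions of $16a+3b=441$ with $a\equiv 1\pmod 4$ are $(9,99)$ and $(21,35)$. Neither is coprime, so neither is a row of a matrix in $\SL(2,\ZZ)$.

Given an integer $K\geq 1$, choose distinct odd primes $p_1,\ldots,p_K>K$, with product $P$. Let $s>1$ be coprime to $2P$. If $s$ is large enough, the Chinese remainder theorem provides an integer $x$ with
\[
\frac{s^2}{4K+4}<x\leq\frac{s^2}{4K},\qquad 4kx\equiv s^2\pmod{p_k}\quad(1\leq k\leq K).
\]
Take $y=P^2$ and $n=s^2P^2$. Then $x$ and $y$ are coprime, $\kappa(x,y)=1$, and $n\geq 4Kxy$ is an admissible square. The nonnegative solutions of $cx+dy=n$ with $4\mid c$ are $(c,d)=(4ky,s^2-4kx)$ for $0\leq k\leq K$. Both entries are divisible by $s$ if $k=0$, and by $p_k$ otherwise. Hence $n$ is not a denominator.
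\end{proof}

\section{Continued fractions from a finite alphabet}\label{sec:ctd}

Assume that $\{4,8\}\subseteq\cA\subseteq4\ZZ^+$. As observed in \cite[Section 9]{RS25}, the group generated by $\Gamma_\cA$ contains
\begin{equation}\label{eqn:unipotent}
(C_4C_4)^{-1}(C_4C_8)=\sm{1}{4}{0}{1}\qquad\text{and}\qquad(C_8C_4)(C_4C_4)^{-1}=\sm{1}{0}{4}{1}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $x,y>0$ be coprime, with $x$ odd. Every $n\equiv y\pmod 4$ is locally represented by the denominators of $\Gamma_\cA\smcol{x}{y}$.
\end{lemma}

\begin{proof}
The image of $\Gamma_\cA$ in the finite group $\SL(2,\ZZ/N\ZZ)$ is a subgroup. By \eqref{eqn:unipotent}, it contains $\sm{1}{0}{4j}{1}\sm{1}{4i}{0}{1}$ for all $i,j$, and this matrix gives the denominator $y+4j(x+4iy)$. Let $i$ be the product of the primes that divide $N$ but not $x$. Then $x+4iy$ is a unit modulo $N$, and we can solve $j(x+4iy)\equiv(n-y)/4\pmod N$.
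\end{proof}

For finite $\cA$, let $q(a_1,\ldots,a_k)$ be the denominator of $[0;a_1,\ldots,a_k]$. The Bowen--Ruelle formula (\cite{Bow79}, \cite[Proposition 4]{Rue82}; see also \cite[Section 2.3]{PV20}), applied to the maps $t\mapsto1/(a+t)$, states that
\[
P(s):=\lim_{k\to\infty}\frac1k\log\sum_{a_1,\ldots,a_k\in\cA}q(a_1,\ldots,a_k)^{-2s}
\]
exists, is strictly decreasing on $[0,1]$, and vanishes at $s=\delta_\cA$.

\begin{lemma}\label{lem:dimension}
If $\cA=\{4,8,\ldots,128\}$, then $\delta_\cA>1/2$.
\end{lemma}

\begin{proof}
Since $\sum_{j\leq 32}1/j$ exceeds $\log 32$ by more than Euler's constant, and $\sum_{j\geq 33}j^{-2}>1/33$, we have
\[
S_1:=\sum_{a\in\cA}\frac1a>\frac{\log 32+0.577}{4}>1.01,\qquad S_2:=\sum_{a\in\cA}\frac1{a^2}<\frac1{16}\left(\frac{\pi^2}{6}-\frac1{33}\right)<0.101.
\]
In particular $S_2<S_1/10$. For $z\geq 0$, the Cauchy--Schwarz inequality gives
\[
\sum_{a\in\cA}\frac{1}{a+z}\geq\frac{S_1^2}{S_1+zS_2}\geq\frac{S_1}{1+z/10}.
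\]
Give a vector $w=\smcol{p}{q}$ with $p\geq 0$ and $q>0$ the weight $W(w)=1/(p+10q)$. Taking $z=p/q+1/10$,
\[
\sum_{a\in\cA}W(C_aw)=\frac{1}{10q}\sum_{a\in\cA}\frac{1}{a+z}\geq\frac{S_1}{p+10.1q}\geq\lambda W(w),\qquad\text{where }\lambda:=\frac{S_1}{1.01}>1.
\]
Iterate this from $w=\smcol{0}{1}$, which has weight $1/10$. The vector $C_{a_1}\cdots C_{a_k}w$ has denominator $q=q(a_1,\ldots,a_k)$ and weight at most $1/(10q)$. Hence $\sum q(a_1,\ldots,a_k)^{-1}\geq\lambda^k$, and $P(1/2)\geq\log\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alphabet}]
Consider pairs $(p,q)$ of odd positive integers, at least one of which is $1$ modulo $4$. For $a\in\cA$, the matrix $C_a$ sends such a pair to another one, $(q,p+aq)$, and reciprocity gives
\[
\kron{q}{p+aq}=\kron{p+aq}{q}=\kron{p}{q}.
\]
Under the hypotheses of (1), the symbol is therefore $-1$ throughout $\Psi_\cA\smcol{x}{y}$, and no denominator is a square. By Lemma~\ref{lem:local}, every odd square is locally represented, already by $\Gamma_\cA\smcol{x}{y}$. This proves (1).

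For (2), the Zariski closure of the semigroup $\Gamma_\cA$ is a group. By \eqref{eqn:unipotent}, it contains the upper and lower unipotent subgroups, so it is $\SL(2)$. Lemma~\ref{lem:dimension} gives $\delta_\cA>1/2$. As $\Gamma_\cA$ is closed under transposition, $\cL(\Gamma_\cA w)$ is the set of denominators of $\Gamma_\cA\smcol{3}{5}$, which is infinite. So the hypotheses of the conjecture hold. But $\kron{3}{5}=-1$, so every odd square is locally represented and has no representation.
\end{proof}

\end{document}
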